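\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ua}{\underline{a}}
\newcommand{\cI}{\mathcal I}

\begin{document}
\title{\bf A reflection proof of global existence and uniqueness for a model of price formation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chayes, Gonz\'alez, Gualdani and Kim on global existence and uniqueness for the Lasry--Lions price model in a bounded interval. One reflection argument shows that the price can neither approach the boundary nor jump. All the resulting bounds are uniform in time.
\end{abstract}

\section{Introduction}

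The subject of this note is the free boundary problem
$$
\left\{
\begin{array}{l}
f_t-f_{xx}=\lambda(t)\left[\delta_{p(t)-\ua}-\delta_{p(t)+\ua}\right]
\quad\hbox{in }\Omega:=(-1,1)\times(0,\infty),\\[4pt]
f_x(\pm1,t)=0,\qquad f(x,0)=f_I(x).
\end{array}\right.\leqno(\mathrm P)
$$
The price $p(t)$ is the zero of $f(\cdot,t)$, the flux is $\lambda(t)=-f_x(p(t),t)$, and the transaction cost is $\ua=\ua(p(t))=\min\{a,1-|p(t)|\}$ with $0<a<1$. We use only that $\ua$ is a Lipschitz function of $p\in(-1,1)$ with
\begin{equation}\label{cost}
0<\ua(p)\le 1-|p|.
\end{equation}

Lasry and Lions \cite{LL} introduced the model with constant cost; $f^+$ and $f^-$ are the densities of buyers and sellers. Symmetric data were treated in \cite{GG1}, data near equilibrium in \cite{GG2}, and short times on the line in \cite{MMPW}. Chayes, Gonz\'alez, Gualdani and Kim \cite{CGGK} let the cost shrink near the endpoints and established global existence and uniqueness for (P).

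Later, Caffarelli, Markowich and Pietschmann \cite{CMP} reduced the problem on the line to the heat equation by summing translates of $f^\pm$ by multiples of $a$. Caffarelli, Markowich and Wolfram \cite{CMW} carried this over to an interval. The reduction needs a constant cost, and it solves (P) only while $|p|<1-a$. They also show that this condition must eventually fail if the two populations are sufficiently unequal. We know of no proof for (P) other than that of \cite{CGGK}.

Three things could end the life of a solution. The price could reach $\pm1$; it could oscillate across a whole interval, called a \emph{puddle} in \cite{CGGK}; or the flux could tend to $0$ or $\infty$. The proof in \cite{CGGK} uses an $L^1$ bound on the flux, obtained by splitting $f$ into infinitely many levels, a study of excursions towards the boundary, a multiscale estimate of all derivatives at the edge of a puddle, and analyticity. None of these is needed here. Integrating (P) in $x$ turns the source and the sink into a single term of one sign, symmetric about $p(t)$. A reflection then excludes the first two events (Lemma~\ref{reflect}), and one identity for $\lambda$ excludes the third (Eq.~\eqref{identity}). The only tools are the heat kernel, the contraction principle and the weak maximum principle.

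Several ideas are borrowed. From \cite{CGGK} come the short-time contraction, which exploits the distance between the price and the sources, and the idea of playing a fast sweep of the price against mass that diffuses in from the far side. The reflection is an instance of the moving plane method of Alexandrov and Serrin \cite{Serrin}. Identity \eqref{identity} adapts the usual device for functions with one change of sign in the theory of variation diminishing kernels \cite{Karlin}.

We call $f_I\in C([-1,1])$ \emph{admissible} if, for some $p_I\in(-1,1)$,
\begin{enumerate}
\item[(i)] $f_I>0$ on $[-1,p_I)$ and $f_I<0$ on $(p_I,1]$;
\item[(ii)] $f_I$ is $C^2$ near $p_I$, and $\lambda_I:=-f_I'(p_I)>0$.
\end{enumerate}
This includes all the data allowed in \cite{CGGK}. Put $M_b=\int f_I^+$, $M_p=\int f_I^-$ and $M=M_b+M_p$.

As in \cite{CGGK}, the equation and the boundary condition are understood through Duhamel's formula, which remains meaningful when a source sits at an endpoint. Let $\Gamma$ be the Neumann heat kernel of $[-1,1]$. A \emph{solution} on $[0,T)$ is a function $f\in C([-1,1]\times[0,T))$ with $f(\cdot,0)=f_I$ such that each $f(\cdot,t)$ has exactly one zero $p(t)\in(-1,1)$, the flux $\lambda$ exists and belongs to $L^1_{\rm loc}([0,T))$, and
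\begin{equation}\label{duhamel}
\begin{split}
f(x,t)={}&\int_{-1}^1\Gamma(x,y;t-s)f(y,s)\,dy\\
&+\int_s^t\big[\Gamma(x,p(\sigma)-\ua;t-\sigma)-\Gamma(x,p(\sigma)+\ua;t-\sigma)\big]\lambda(\sigma)\,d\sigma
\end{split}
\end{equation}
holds with $s=0$, where $\ua=\ua(p(\sigma))$. By the semigroup property, \eqref{duhamel} then holds for all $0\le s<t$, and solutions can be restarted and concatenated.

\begin{theorem}\label{main}{\rm [Global existence and uniqueness]}
For admissible $f_I$, problem {\rm (P)} has exactly one solution $f$ on $[0,\infty)$. It belongs to $L^\infty(\Omega)$ and has the following properties.

\medskip\noindent
{\rm (A)} There is $r>0$ such that
\begin{itemize}
\item[(a)] $f$ is $C^\infty$ in $\{(x,t):t>0,\ |x-p(t)|\le r\}$;
\item[(b)] $r<\lambda(t)<1/r$ for all $t\ge0$;
\item[(c)] $p(t)\in(-1+r,1-r)$ for all $t\ge0$.
\end{itemize}
{\rm (B)} $f$ satisfies \eqref{duhamel}, solves {\rm (P)} classically away from the curves $x=p(t)\pm\ua$, and tends uniformly to $f_I$ as $t\to0$.
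\end{theorem}

This contains Theorem 1.1 of \cite{CGGK}, where $r$ may depend on a time horizon. The uniqueness class of that theorem is contained in ours. Indeed, (A) makes $p$ and $\lambda$ continuous for $t>0$, so (B) makes $f$ continuous, and integrability of $\lambda$ at $0$ is needed for \eqref{duhamel} to make sense.

\section{Short times}

The aim of this section is the following local result.

\begin{theorem}\label{local}
For admissible $f_I$ there is a solution on some interval $[0,\tau)$ whose flux is positive and continuous. Any two solutions with datum $f_I$ agree for small $t$.
\end{theorem}

We begin with the kernel. With $K(z,t)=(4\pi t)^{-1/2}e^{-z^2/4t}$,
$$
\Gamma(x,y;t)=\sum_{n\in\mathbb Z}\big[K(x-y-4n,t)+K(x+y-2-4n,t)\big].
$$

\begin{lemma}\label{kernel}
Let $x,y\in[-1,1]$, $0<t\le1$ and $\rho>0$. Then $0\le\Gamma\le Ct^{-1/2}$. If $|x-y|\ge\rho$, then $\Gamma$ and its derivatives in $(x,y)$ of order at most two are bounded by $C_\rho e^{-\rho^2/5t}$. If $1-|x|\ge\rho$, the same bounds hold for $\Gamma(x,y;t)-K(x-y,t)$.
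\end{lemma}

\begin{proof}
Every image of $y$ in the sum is at distance at least $|x-y|$ from $x$, and all terms but $K(x-y,t)$ come from images outside $(-1,1)$. For $|z|\ge\rho$ and $j\le2$ we have $|\partial_z^jK(z,t)|\le C_\rho e^{-\rho^2/5t}e^{-z^2/90}$. Now sum over the images.
\end{proof}

Some properties of an arbitrary solution are immediate. Its price is continuous, being the only zero of a continuous function. The values $f(\pm1,t)$ never vanish, so $f>0$ to the left of $p(t)$ and $f<0$ to the right. Off the curves $x=p(t)\pm\ua$, and in particular near the free boundary, \eqref{duhamel} shows that for $t>0$ the function $f$ is smooth and satisfies the heat equation and the Neumann condition.

\medskip
\noindent\textbf{Proof of Theorem \ref{local}.}
Choose $\delta>0$ so that $f_I$ is $C^2$ near $J=[p_I-\delta,p_I+\delta]\subset(-1,1)$, and so that $|f_I'+\lambda_I|\le\lambda_I/4$ and $\ua\ge3\delta$ on $J$. Then
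\begin{equation}\label{far}
p-\ua(p)\le p_I-2\delta,\qquad p+\ua(p)\ge p_I+2\delta\qquad\hbox{for }p\in J.
\end{equation}
Let $f^0(x,t)=\int\Gamma(x,y;t)f_I(y)\,dy$. As $t\to0$, $f^0(\cdot,t)\to f_I$ uniformly and in $C^2(J)$.

For $\tau\le1$, let $Z$ be the complete metric space of continuous maps $z=(p,\lambda):[0,\tau]\to J\times[0,2\lambda_I]$, with the supremum distance. Let $f^z$ be the right side of \eqref{duhamel} with $s=0$ and datum $f_I$; it is a continuous function. By \eqref{far}, Lemma~\ref{kernel} and the Lipschitz continuity of $\ua$, we have for $t\le\tau$
\begin{equation}\label{small}
\|(f^z-f^0)(\cdot,t)\|_{C^2(J)}\le C\tau,\qquad
\|(f^z-f^{\tilde z})(\cdot,t)\|_{C^1(J)}\le C\tau\|z-\tilde z\|,
\end{equation}
with $C$ independent of $\tau$. Dropping the term that has the favourable sign also gives
$$
f^z\ge f^0-C\tau\ \hbox{ on }[-1,p_I-\delta],\qquad f^z\le f^0+C\tau\ \hbox{ on }[p_I+\delta,1].
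$$
Hence, for small $\tau$, $f^z$ is positive on the first of these intervals and negative on the second, while $\lambda_I/2\le-f^z_x\le2\lambda_I$ and $|f^z_{xx}|\le C$ on $J$. So $f^z(\cdot,t)$ has exactly one zero $P(t)$, it lies in $J$, and
$$
\Phi(z):=(P,\Lambda),\qquad \Lambda(t):=-f^z_x(P(t),t),
$$
maps $Z$ into itself. At each time,
$$
|P-\tilde P|\le\frac2{\lambda_I}\|f^z-f^{\tilde z}\|_{C(J)},\qquad
|\Lambda-\tilde\Lambda|\le\|f^z-f^{\tilde z}\|_{C^1(J)}+C|P-\tilde P|.
$$
By \eqref{small}, $\Phi$ is a contraction for all small $\tau$. Its fixed point gives a solution with $\lambda\ge\lambda_I/2$.

Now let $f$ be any solution. For small $t$ we have $p(t)\in J$. By \eqref{far} and Lemma~\ref{kernel}, $t\mapsto f(\cdot,t)\in C^1(J)$ is then continuous, including at $t=0$. Thus $\lambda$ is continuous with $\lambda(0)=\lambda_I$. For small $\tau$ the pair $(p,\lambda)$ therefore lies in $Z$ and is the fixed point of $\Phi$.
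\qed

\begin{corollary}\label{maximal}
There is a solution with positive continuous flux on a maximal interval $[0,T^\star)$, $0<T^\star\le\infty$. Every other solution agrees with it as long as both are defined.
\end{corollary}

\begin{proof}
If $\lambda(t)>0$, then $f(\cdot,t)$ is admissible. So two solutions that agree up to time $t$, one of which has positive flux, agree a little longer. By continuity they agree throughout their common interval. Take the union of all solutions with positive flux.
\end{proof}

From now on $f$ denotes this solution, and all times lie in $[0,T^\star)$.

\section{A reflection lemma (and the distance to the Neumann boundary)}

Here we integrate the equation and derive a criterion that prevents the price from reaching a given level. Its first application confines the price to a compact subinterval.

We use the comparison principle on rectangles for continuous functions that are sub- or supercaloric in the sense of distributions. It follows from the classical one by mollification. The change $f(x,t)\mapsto-f(-x,t)$, $\ua(p)\mapsto\ua(-p)$ preserves our hypotheses and exchanges buyers with sellers, so each one-sided statement below has a mirror image.

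Define
$$
B(x,t)=\int_x^1f^+(y,t)\,dy,\qquad S(x,t)=\int_{-1}^xf^-(y,t)\,dy,\qquad u=B+S.
$$
Thus $u(x,t)$ is the mass between $x$ and the price, $u_x=-f$, and $B$ and $S$ vanish to the right and to the left of the price, respectively. Write $\cI(t)=(p(t)-\ua,p(t)+\ua)$.

\begin{lemma}\label{mass}
We have $B(-1,t)=M_b$ and $S(1,t)=M_p$, so that $\|f(\cdot,t)\|_{L^1}=M$. Moreover
\begin{equation}\label{ueq}
u_t-u_{xx}=-\lambda(t)\mathbf 1_{\cI(t)}(x),
\end{equation}
and both $B$ and $S$ are subcaloric in $(-1,1)\times(0,T^\star)$.
\end{lemma}

\begin{proof}
For smooth $\phi$ with $\phi'(\pm1)=0$, Eq.~\eqref{duhamel} gives
$$
\frac d{dt}\int f\phi=\int f\phi''+\lambda\,[\phi(p-\ua)-\phi(p+\ua)].
$$
Let $F(x,t)=\int_{-1}^xf(y,t)\,dy$. The choice $\phi=1$ shows that $F(1,t)=M_b-M_p$. The choice $\phi(x)=\int_x^1\psi$, with $\psi\in C_c^\infty(-1,1)$, shows that $F_t-F_{xx}=\lambda\mathbf 1_{\cI}$.

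For $t>0$ the free boundary is smooth, by the implicit function theorem, and near it $F-\int_0^t\lambda$ is caloric. On the free boundary both $F_x=f$ and $F_t=f_x+\lambda$ vanish. Hence $F(p(t),t)=M_b$ for all $t$. This gives the conservation laws, and also $u=M_b-F$, whence \eqref{ueq}. Finally $u=u_x=0$ on the free boundary, so cutting $u$ off along it creates no singular term:
$$
S_t-S_{xx}=-\lambda\mathbf 1_{\cI\cap\{x>p\}}\le0,\qquad B_t-B_{xx}=-\lambda\mathbf 1_{\cI\cap\{x<p\}}\le0.\qedhere
$$
\end{proof}

The values of $B$ and $S$ at $x=\pm1$ do not depend on time. Therefore \emph{an affine function of $x$ that lies above $B$ or $S$ at $t=0$ does so at all times.} Let $L=\|f_I\|_\infty$. Since $f_I(1)<0$, there is also $m>0$ with $\int_x^1f_I^-\ge m(1-x)$ on $[-1,1]$. We conclude that
\begin{equation}\label{affine}
B(x,t)\le L(1-x),\qquad S(x,t)\le M_p-m(1-x).
\end{equation}
The second bound is an equality at $x=1$, so $-f(1,t)=S_x(1,t)\ge m$. This lower bound spreads into any region that the price has avoided for a while.

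\begin{lemma}\label{positive}
For $h,\eta>0$ there is $k(h,\eta)>0$ with the following property. If $t\ge h$ and $p\le b$ on $[t-h,t]$, then $-f(x,t)\ge k(h,\eta)$ for $b+\eta\le x\le1$.
\end{lemma}

\begin{proof}
We may assume $b<1$. On $[b,1]\times[t-h,t]$ the function $-f$ is nonnegative. It is supercaloric, because the positive source lies to the left of $b$. Compare it with the caloric function
$$
m\,[K(2-x,\sigma)-K(2+x-2b,\sigma)],
$$
where $\sigma$ is the time elapsed since $t-h$. This function vanishes at $\sigma=0$ and at $x=b$, and at $x=1$ it is at most $mK(1,\sigma)\le m$. So it lies below $-f$. At $\sigma=h$ and $b+\eta\le x\le1$ it is at least $mK(3,h)(1-e^{-\eta/h})=:k(h,\eta)$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}[Reflection]\label{reflect}
Let $d>0$ and $[c-d,c+d]\subset[-1,1]$. Suppose that $p(t_0)\le c-d$ and
\begin{equation}\label{test}
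B(c-d,t)\le S(c+d,t)\qquad\hbox{for }t_0\le t\le t_1.
\end{equation}
Then $p<c$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Otherwise let $t_2\in(t_0,t_1]$ be the first time at which $p=c$. On $[0,d]\times[t_0,t_2]$ set
$$
w(y,t)=u(c+y,t)-u(c-y,t).
$$
Since $p(t)\le c$, the point $c-y$ is at least as close to $p(t)$ as $c+y$ is. Hence
\begin{equation}\label{sym}
c+y\in\cI(t)\quad\Longrightarrow\quad c-y\in\cI(t),
\end{equation}
and \eqref{ueq} shows that $w$ is supercaloric.

Clearly $w(0,t)=0$. Also $w(d,t)\ge0$, because $u(c+d,t)=S(c+d,t)$, while $u(c-d,t)$ equals either $S(c-d,t)$ or $B(c-d,t)$; the first is at most $S(c+d,t)$ by monotonicity, and the second by \eqref{test}. At the initial time $f(\cdot,t_0)<0$ on $(c-d,c+d]$, so
$$
w(y,t_0)=-\int_{c-y}^{c+y}f(x,t_0)\,dx\ge\kappa\sin(\pi y/d)
$$
for some $\kappa>0$. By comparison, $w\ge\kappa e^{-\pi^2(t-t_0)/d^2}\sin(\pi y/d)$, and so $w_y(0,t_2)>0$. But $w_y(0,t_2)=-2f(c,t_2)=0$.
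\end{proof}

\begin{corollary}\label{away}
For all $t<T^\star$,
$$
-1+\frac{M_b}{2L}<p(t)<1-\frac{M_p}{2L}.
$$
\end{corollary}

\begin{proof}
Take $d=M_p/(2L)$, $c=1-d$ and $t_0=0$. From $M_p\le L(1-p_I)$ we get $p_I\le c-d$. By \eqref{affine}, $B(c-d,t)\le2dL=M_p=S(c+d,t)$. Lemma~\ref{reflect} gives the upper bound, and its mirror image gives the lower one.
\end{proof}

By the corollary and \eqref{cost}, there is a constant $\rho>0$, fixed from now on, such that
\begin{equation}\label{rho}
\rho\le\ua(p(t))\le1-|p(t)|\qquad\hbox{for all }t<T^\star.
\end{equation}

\section{Existence for all times}

It remains to show that $T^\star=\infty$ and to bound the solution. Let
$$
\omega(h)=\sup\{|p(t)-p(s)|:\ s,t\in[0,T^\star),\ |t-s|\le h\}.
$$
If $T^\star$ is finite, a puddle forms exactly when $\omega(0+)>0$. We first show that everything follows from $\omega(0+)=0$, and then that the other case cannot occur. Neither argument assumes that $T^\star$ is finite.

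\subsection{The case without puddles: $\omega(0+)=0$}

\begin{proposition}\label{flux}
If $\omega(0+)=0$, then $0<\inf\lambda\le\sup\lambda<\infty$ on $[0,T^\star)$.
\end{proposition}

\begin{proof}
Put $\eta=\rho/20$ and fix $0<h<\min\{1,T^\star/2\}$ with $\omega(h)\le\eta$. The flux is continuous and positive on $[0,2h]$, so consider $t\ge2h$. For $0<\theta\le h$ write
$$
s=t-\theta,\qquad x=p(t),\qquad q=p(s),\qquad \bar\lambda(t)=\max_{[0,t]}\lambda.
$$
By \eqref{rho}, the point $x$ is at distance at least $\rho/2$ from the endpoints, and from the source and the sink at every time in $[s,t]$. So \eqref{duhamel} and Lemma~\ref{kernel} give
$$
f(\xi,t)=\int_{-1}^1K(\xi-y,\theta)f(y,s)\,dy+R(\xi),\qquad
|R(x)|+|R'(x)|\le Ce^{-\rho^2/20\theta}\big(M+\bar\lambda(t)\big).
$$
Apply the operator $-\partial_\xi+\frac{q-x}{2\theta}$ at $\xi=x$. Since $f(x,t)=0$, the left side becomes $\lambda(t)$. The kernel becomes $\frac{q-y}{2\theta}K(x-y,\theta)$, and $q-y$ has the same sign as $f(y,s)$. Thus
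\begin{equation}\label{identity}
\lambda(t)=N+E,\qquad N=\frac1{2\theta}\int_{-1}^1|q-y|\,K(x-y,\theta)\,|f(y,s)|\,dy,
\end{equation}
where
$$
|E|\le C_1e^{-\rho^2/25\theta}\big(M+\bar\lambda(t)\big)
$$
and $C_1$ depends only on $\rho$.

\emph{Upper bound.} We have $N\le M\theta^{-3/2}$. Choose $\theta$ with $C_1e^{-\rho^2/25\theta}\le\frac12$. Then $\lambda(t)\le M\theta^{-3/2}+\frac12(M+\bar\lambda(t))$ for all $t\ge2h$, and therefore
$$
\bar\lambda(t)\le\max\{\bar\lambda(2h),\ 2M\theta^{-3/2}+M\}.
$$

\emph{Lower bound.} Let $\theta\in(0,h]$ be arbitrary again. We have $s\ge h$ and $p\le q+\eta$ on $[s-h,s]$. By Lemma~\ref{positive}, $|f(y,s)|\ge k(h,\eta)$ for $y\in[q+2\eta,q+3\eta]$. For these $y$ we have $|x-y|\le4\eta=\rho/5$. Keeping only this part of $N$, we obtain
$$
\lambda(t)\ge\tfrac14\eta^2k(h,\eta)\,e^{-\rho^2/100\theta}-C_1(M+\sup\lambda)\,e^{-\rho^2/25\theta}.
$$
The right side does not depend on $t$, and it is positive for small $\theta$.
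\end{proof}

\begin{corollary}\label{global}
If $\omega(0+)=0$, then $T^\star=\infty$ and $f\in L^\infty(\Omega)$.
\end{corollary}

\begin{proof}
Suppose that $T^\star<\infty$. Then $p(t)$ has a limit $p^\star\in(-1,1)$ as $t\to T^\star$. Extend $p$ by $p^\star$ and $\lambda$ by zero. As $\lambda$ is bounded, the right side of \eqref{duhamel} extends $f$ continuously past $T^\star$. The extension is caloric, hence smooth, near $(p^\star,T^\star)$. In particular
$$
f(p^\star,T^\star)=0,\qquad -f_x(p^\star,T^\star)\ge\inf_{[0,T^\star)}\lambda>0.
$$
For $x>p^\star$, apply Lemma~\ref{positive} with $\eta=(x-p^\star)/2$, $b=p^\star+\eta$ and a small fixed $h$, and let $t\to T^\star$. This gives $f(x,T^\star)<0$. In the same way $f(x,T^\star)>0$ for $x<p^\star$. So $f(\cdot,T^\star)$ is admissible, and Theorem~\ref{local} continues the solution with positive flux. This contradicts the maximality of $T^\star$.

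Finally, use \eqref{duhamel} with $s=0$ if $t\le1$, and with $s=t-1$ if $t>1$. Since $\Gamma\le Ct^{-1/2}$, we get $|f|\le L+CM+C\sup\lambda$.
\end{proof}

\subsection{Puddles do not form}

During a fast sweep of the price to the right, the buyers have no time to follow. On the other hand, the sellers just beyond the range of the price have had a fixed time to diffuse in. This is the situation that Lemma~\ref{reflect} forbids.

\begin{proposition}\label{nopuddle}
We have $\omega(0+)=0$.
\end{proposition}

\begin{proof}
Suppose that $\delta:=\omega(0+)>0$. Put $\eta=\frac16\min\{\delta,\rho\}$, and fix $0<h<T^\star/2$ with $\omega(h)<\delta+\eta$. For every $\tau\in(0,h)$ there are times $t_0<t_1\le t_0+\tau$ with $|p(t_1)-p(t_0)|>\delta-\eta$. If $\tau$ is small, then $t_0\ge h$, because $p$ is uniformly continuous on $[0,2h]$. By symmetry we may assume that $p(t_1)>p(t_0)$ for arbitrarily small $\tau$. Set
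$$
c=p(t_0)+\delta-\eta<p(t_1),\qquad d=4\eta.
$$
Then $c-d\ge p(t_0)+\eta$, and $c+d<1$ by \eqref{rho}. We verify \eqref{test}.

\emph{Sellers.} On $[t_0-h,t_1]$ we have $p\le p(t_0)+\omega(h)<c+2\eta$. By Lemma~\ref{positive}, $-f\ge k(h,\eta)$ on $[c+3\eta,c+4\eta]\times[t_0,t_1]$. Hence
$$
S(c+d,t)\ge\eta\,k(h,\eta)\qquad\hbox{for }t_0\le t\le t_1.
$$

\emph{Buyers.} Put $x_0=c-d$. On $[x_0-\eta,x_0+\eta]\times[t_0,t_1]$ the function $B$ is subcaloric, is at most $M_b$, and vanishes at time $t_0$. So it lies below the caloric function $M_b\eta^{-2}[(x-x_0)^2+2(t-t_0)]$. Hence
$$
B(c-d,t)\le2M_b\tau/\eta^2\qquad\hbox{for }t_0\le t\le t_1.
$$

Since $h$ and $\eta$ do not depend on $\tau$, condition \eqref{test} holds once $\tau$ is small. Lemma~\ref{reflect} then gives $p(t_1)<c$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
By Proposition~\ref{nopuddle} and Corollary~\ref{global}, the solution is global and bounded. It is unique by Corollary~\ref{maximal}. Choose $r>0$ smaller than $\rho$, $\inf\lambda$ and $1/\sup\lambda$, as Proposition~\ref{flux} allows. Then (b) holds, and (c) follows from \eqref{rho}. Property (a) holds because $f$ is caloric in $\{t>0,\ |x-p(t)|<\rho\}$. Part (B) follows from the definition of a solution and the observations after Lemma~\ref{kernel}.
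\qed

\medskip
\noindent\emph{Remark.} Section 3 of \cite{CGGK} places the sink using the cost $\min\{a,\frac12(1-p)\}$. The symmetric form $\min\{a,\frac12(1-|p|)\}$ of this rule satisfies \eqref{cost}. One may also read the rule one side at a time, with $\cI=(p-a_-,p+a_+)$, where $a_\pm=\min\{a,\gamma(1\mp p)\}$ and $0<\gamma\le1$. The proof covers this reading too, with $\min\{a_-,a_+\}$ in place of $\ua$ in \eqref{rho} and in the choice of $J$.

Indeed, the equality $a_-=a_+$ was used only in \eqref{sym}, and that implication holds whenever $d\le a_-$ or $a_+\le a_-$. In Proposition~\ref{nopuddle} we have $d<\rho\le a_-$. In Corollary~\ref{away}, enlarge $L$ so that $c\ge a$. Then $c+y\in\cI$ forces $p>0$, and there $a_+\le a_-$.

\end{document}
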